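# Sharp limits on multipartite quantum synchronization in driven-dissipative spin networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual synchronization of spins is usually studied one model at a time, so it is not known how much phase locking a noisy network can sustain. We address this question for any number of spins-1/2 with local relaxation rate $\gamma$ and transverse decay rate $\Gamma$. For every Hamiltonian, the network-averaged locking of a spin to any function of the other phases is at most $R_*=(\pi/16)\sqrt{\gamma/\Gamma}$. The bound is attained at every network size, and it limits the Kuramoto order parameter to $R_*+\sqrt{2/N}$. An explicit two-body network reaches $R_*$ as $N\to\infty$ although each individual phase is uniformly distributed. This fixes the optimal synchronization gap of a network exactly. We also show that driven exchange-coupled spins on any connected graph can lock all $N$ phases jointly while every smaller group stays unlocked, and we determine the largest possible locking of this kind to within a constant factor. Our measures are free of an offset that gives the recently proposed bipartite and tripartite gaps their reported signs even for uncoupled spins.

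---

Dissipative quantum systems synchronize when coupling or driving makes certain combinations of their phases more probable than others. For spins, these phases are read from the Husimi-$Q$ function [1,2], and the resulting distributions have been used to study entrainment, mutual locking and synchronization blockades [3,4]. Relaxation and dephasing continually erase phase information, so only a limited amount of locking can survive in a steady state.

Ghildiyal, Dasgupta and Biswas [5] recently proposed synchronization gaps to separate collective locking from that of subsystems. For cavity-coupled spins they found numerically a negative two-spin gap and a positive three-spin gap. They also raised the possibility of three-body locking without pairwise locking, which did not occur in their parameter range, and suggested extensions to larger networks and nonuniform dissipation.

We note that Hamiltonian-independent limits are known for small systems. The steady states of one driven qubit lie on an ellipsoid [6], and the optimal entrainment of a spin 1 was found in [7]. Sauer, Gneiting and Buchleitner used the stationarity of the purity to optimize the Bell fidelity of two decaying qubits [8]. For many qubits, Ref. [9] bounds the weight of a Greenberger–Horne–Zeilinger state when it is an eigenvector of the steady state, and Ref. [10] constrains stationary correlations of finite-range dynamics under dephasing. We are not aware of an earlier sharp limit on phase locking that holds for all network sizes and interactions.

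Here we derive such a limit, and we show that mutual synchronization can reach it without any single-spin entrainment. We first construct steady states with purely two-body and purely $N$-body locking, using the spin Hamiltonian of [5], and compare them with bounds valid for all Hamiltonians. We then treat arbitrary networks. All results are analytical.

**Measure of multipartite synchronization:**

Consider $N$ spins obeying the master equation used in [5],

$$
\dot\rho=-i[H,\rho]+\sum_j\mathcal D_j\rho,\qquad 
\mathcal D_j=\gamma\,\mathcal L[\sigma_-^{(j)}]+\gamma_\phi\,\mathcal L[\sigma_z^{(j)}],\tag{1}
$$

where $\mathcal L[M]\rho=M\rho M^\dagger-\frac12\{M^\dagger M,\rho\}$, $\gamma>0$ and $\gamma_\phi\ge0$. Single-spin coherences decay at the rate $\Gamma=\gamma/2+2\gamma_\phi$. The rates are equal on all sites unless stated otherwise.

Integrating the Husimi function over each polar angle gives the joint phase distribution [2,3]

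$$
P(\boldsymbol\phi)=\mathrm{Tr}\Big[\rho\bigotimes_j\Pi(\phi_j)\Big],\qquad
\Pi(\phi)=\frac1{2\pi}\Big[1+\frac\pi4\big(e^{i\phi}\sigma_++e^{-i\phi}\sigma_-\big)\Big].\tag{2}
$$

The operators $\Pi(\phi)$ are positive and integrate to the identity, so they describe a measurement. We quantify single-spin, pairwise and $N$-body locking by

$$
\begin{aligned}
R_j&=|\langle e^{i\phi_j}\rangle|=\tfrac\pi4|\langle\sigma_-^{(j)}\rangle|,\\
R_{ij}&=|\langle e^{i(\phi_i-\phi_j)}\rangle|=(\tfrac\pi4)^2|\langle\sigma_-^{(i)}\sigma_+^{(j)}\rangle|,\\
R^{(N)}&=|\langle e^{i(\phi_1+\dots+\phi_N)}\rangle|=(\tfrac\pi4)^N|\langle\sigma_-^{(1)}\cdots\sigma_-^{(N)}\rangle|.
\end{aligned}\tag{3}
$$

Following [5], we form the gaps $\Delta_R^{(2)}=R_1+R_2-R_{12}$ and $\Delta_R^{(3)}=R_{12}+R_{23}-R_2-R^{(3)}$.

The integer coefficients in Eq. (3) are essential. Reference [5] instead averages $e^{i(\phi_1-\phi_2)/2}$ and $e^{i(\phi_1-2\phi_2+\phi_3)/4}$ over $\phi_j\in[0,2\pi)$. A uniform phase has $|\langle e^{i\phi/2}\rangle|=2/\pi$ and $|\langle e^{i\phi/4}\rangle|=2\sqrt2/\pi$. With those definitions, uncoupled and undriven spins have a pair measure $4/\pi^2$ and a tripartite measure $16/\pi^3$. Their two gaps are

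$$
-\frac4{\pi^2}\simeq-0.405,\qquad \frac8{\pi^2}-\frac{16}{\pi^3}\simeq0.295.\tag{4}
$$

The reported gaps, $-0.32$ and $0.27$, lie near these offsets, and their signs do not establish mutual locking. All the measures (3) vanish for uniform phases.

Equation (2) contains only the harmonics $0,\pm1$ of each phase. Hence $\phi_1-2\phi_2+\phi_3$ is uniform modulo $2\pi$ in every state of three spins-1/2. Only the combinations $\phi_1\pm\phi_2\pm\phi_3$ can carry three-body locking, and $R^{(3)}$ probes one of them.

In a large network a spin may follow a complicated function of the other phases. We therefore introduce the conditional measure

$$
\hat R_j=\sup_f\,\langle\cos(\phi_j-f)\rangle=\int\prod_{i\ne j}d\phi_i\,\Big|\int d\phi_j\,e^{i\phi_j}P(\boldsymbol\phi)\Big|,\tag{5}
$$

where $f$ is any real function of the phases $\phi_i$ with $i\neq j$. It is at least as large as $R_j$, $R_{ij}$ and $R^{(N)}$. The associated network gap is

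$$
\Delta_R^{\rm net}=\frac1N\sum_j\big(R_j-\hat R_j\big)\le0.\tag{6}
$$

It vanishes for every product state, so a negative value cannot come from independent entrainment.

**Two exchange-coupled spins:**

With the cavities undriven and adiabatically eliminated, the Hamiltonian of [5] has the form

$$
H=\frac12\sum_j\big(\Delta_j\sigma_z^{(j)}+\varepsilon_j\sigma_x^{(j)}\big)+\sum_{i\ne j}K_{ij}\,\sigma_+^{(i)}\sigma_-^{(j)},\tag{7}
$$

with real symmetric couplings $K_{ij}$. This model does support a negative gap after the offset is removed, if one spin is driven strongly and the other is not driven.

*Result 1.* Take $N=2$, $\Delta_1=\Delta_2=\varepsilon_2=0$ and $K_{12}=K>0$. As $\varepsilon_1\to\infty$, the steady state has $R_1,R_2\to0$ and

$$
\Delta_R^{(2)}\to-\frac{\pi^2}{64}\,\frac{\gamma K}{K^2+2\gamma\Gamma}.\tag{8}
$$

For every two-spin Hamiltonian, the steady state obeys

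$$
\Delta_R^{(2)}\ge-R_{12}\ge-\frac{\pi^2}{16}\sqrt{\frac{\gamma}{24\,\Gamma}}.\tag{9}
$$

The strong drive leaves the first spin pointing along $+x$ or $-x$ at random. The second spin locks to this fluctuating field, so neither has a preferred phase of its own. At $K^2=2\gamma\Gamma$, Eq. (8) is within a factor $4/\sqrt3$ of the bound (9) for all rates. Equation (9) applies the purity argument of [8] in the presence of dephasing. At $\gamma_\phi=0$, the optimal state of [8] has $R_{12}=\pi^2/64$, which lies between these two values.

**Three and more spins on a connected graph:**

We next ask whether all spins can lock together while no smaller group does. Two-body exchange is sufficient for this, whatever the topology. Let $\ell_N=\frac1N+\sum_{n=1}^N\frac1n$.

*Result 2.* (a) Let $N\ge2$, and let the nonzero $K_{ij}$ form any connected graph. There is a sequence of detunings, drives and common positive rescalings of the couplings in Eq. (7) along which the steady-state distribution tends to

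$$
P=\frac{1+2R^{(N)}\cos(\phi_1+\dots+\phi_N-\alpha)}{(2\pi)^N},\qquad
R^{(N)}=\Big(\frac\pi4\Big)^{N}\sqrt{\frac{\gamma}{8N\ell_N\Gamma}},\tag{10}
$$

with a constant $\alpha$. The phases of every proper subset of spins are then independent and uniform.

(b) The supremum of the steady-state $R^{(N)}$ over all $N$-spin Hamiltonians satisfies

$$
\frac{\sqrt3}{8}\le\frac{\sup_HR^{(N)}}{(\pi/4)^N\sqrt{\gamma/(N\Gamma)}}\le\frac1{\sqrt2}.\tag{11}
$$

The mechanism in (a) is an $N$-photon resonance between the ground state and the fully excited state. Such resonances are familiar for two atoms [11] and for cavity arrays [12], and the limiting state for $N=2$, $\gamma_\phi=0$ appears in [8]. The difficulty on a general graph is that the excitation paths interfere, and they cancel completely if the graph is disconnected. We prove that connectivity rules out an identical cancellation.

For three spins, on a chain as well as on a triangle, Result 2 gives

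$$
R_j\to0,\qquad R_{ij}\to0,\qquad \Delta_R^{(3)}\to-\Big(\frac\pi4\Big)^3\sqrt{\frac{\gamma}{52\,\Gamma}}.\tag{12}
$$

This is the higher-order regime anticipated in [5]. It is identified by the vanishing of the lower-order measures, because a product state can also have negative $\Delta_R^{(3)}=-R_2(1-R_1)(1-R_3)$. By Eq. (11), arbitrary many-body interactions can improve on Eq. (10) only by a factor of order $\sqrt{\ln N}$.

**Networks with an arbitrary Hamiltonian:**

Our main result concerns locking of every order at once. Let $r=N^{-1}\langle|\sum_je^{i\phi_j}|\rangle$ be the Kuramoto order parameter [13], and define

$$
R_*=\frac{\pi}{16}\sqrt{\frac\gamma\Gamma}.\tag{13}
$$

*Result 3.* For every $N$ and every Hamiltonian, the steady state of Eq. (1) satisfies

$$
\frac1N\sum_j\hat R_j\le R_*,\qquad \Delta_R^{\rm net}\ge-R_*,\qquad r\le R_*+\sqrt{\frac2N}.\tag{14}
$$

For site-dependent rates, the first inequality becomes

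$$
\sum_j\omega_j\big(\hat R_j-R_{*j}\big)\le0,\qquad
\omega_j=\sqrt{\gamma_j\Gamma_j}\;\chi\Big(\tfrac12\sqrt{1+\gamma_j/\Gamma_j}\Big),\tag{15}
$$

where $\chi(x)=\operatorname{artanh}(x)/x$ and $R_{*j}$ is Eq. (13) at site $j$. Equality holds in Eq. (15) for uncoupled spins driven resonantly with $\varepsilon_j^2=\gamma_j\Gamma_j$. For time-dependent Hamiltonians, the inequalities hold for long-time averages.

The bound follows from an entropy balance. The noise on a spin whose phase can be predicted better than $R_*$ raises the entropy of the network, whether the prediction uses a drive or the other spins. The Hamiltonian cannot remove this entropy. Any locking in excess of $R_*$ must therefore be compensated by a deficit at other sites.

Thus interactions cannot lock spins more strongly, on average, than an optimal classical drive. They can, however, lock them equally strongly while leaving every single-spin phase uniform.

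*Result 4.* For the pair-creation Hamiltonian

$$
H=\frac{2i\Gamma}{N}\sum_{i<j}\big(\sigma_+^{(i)}\sigma_+^{(j)}-\sigma_-^{(i)}\sigma_-^{(j)}\big),\tag{16}
$$

the steady state has $R_j=0$ for every $N$. As $N\to\infty$, it has $r\to R_*$, $\hat R_j\to R_*$ and $R_{ij}\to R_*^2$. Consequently,

$$
\inf_{N,H}\Delta_R^{\rm net}=-R_*,\qquad \lim_{N\to\infty}\sup_H\,r=R_*.\tag{17}
$$

In this state the spins share a preferred phase that is $0$ or $\pi$ with equal probability. Equation (16) is an all-to-all anisotropic XY model, whose symmetry breaking is known from mean-field and numerical studies [14,15]. We prove that the exact steady state converges to the ordered mixture, and Result 3 shows that no other Hamiltonian orders a large network more strongly.

For the rates of [5], $\gamma=0.1$ and $\gamma_\phi=0.5$, the optimum of Eq. (8) is $-0.017$, Eq. (12) gives $-0.021$, and $R_*=0.061$. The single-spin maximum of about $0.06$ seen in [5] is thus also the limit on the average locking in any network with those rates.

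*Conclusion:* We have determined the largest average phase locking, the optimal network gap and the largest macroscopic Kuramoto order that spins-1/2 can sustain against local relaxation and dephasing. All three are set by $R_*$. We have also shown that purely $N$-body locking occurs on every connected exchange network.

The optima in Results 1 and 2 are fixed only up to constant factors. Those constructions are limits of large coherent energy scales, for which we give no convergence rate. The bounds concern the local channels of Eq. (1). Collective decay through a cavity, which is also absent from the effective master equation of [5], can remove additional entropy and is not covered.

The proofs are given in the Supplemental Material below.

**References**

[1] A. Roulet and C. Bruder, Phys. Rev. Lett. **121**, 053601 (2018).
[2] A. Roulet and C. Bruder, Phys. Rev. Lett. **121**, 063601 (2018).
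[3] T. Kehrer, T. Nadolny, and C. Bruder, arXiv:2405.05182.
[4] P. Solanki *et al.*, arXiv:2607.19328.
[5] J. Ghildiyal, S. Dasgupta, and A. Biswas, arXiv:2606.24360.
[6] B. Recht, Y. Maguire, S. Lloyd, I. L. Chuang, and N. A. Gershenfeld, arXiv:quant-ph/0210078.
[7] M. Koppenhöfer and A. Roulet, Phys. Rev. A **99**, 043804 (2019).
[8] S. Sauer, C. Gneiting, and A. Buchleitner, Phys. Rev. Lett. **111**, 030405 (2013); Phys. Rev. A **89**, 022327 (2014).
[9] T. Linowski, Ł. Rudnicki, and C. Gneiting, arXiv:2212.12245.
[10] Y. Liu and M. Xu, arXiv:2612.01765.
[11] G. V. Varada and G. S. Agarwal, Phys. Rev. A **45**, 6721 (1992).
[12] I. Carusotto *et al.*, Phys. Rev. Lett. **103**, 033601 (2009).
[13] J. A. Acebrón *et al.*, Rev. Mod. Phys. **77**, 137 (2005).
[14] T. E. Lee, C.-K. Chan, and S. F. Yelin, Phys. Rev. A **90**, 052109 (2014).
[15] D. Huybrechts, F. Minganti, F. Nori, M. Wouters, and N. Shammah, arXiv:1912.07570.
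[16] S. G. Schirmer and X. Wang, Phys. Rev. A **81**, 062306 (2010).
[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chaps. I–II.
[18] H. Spohn, J. Math. Phys. **19**, 1227 (1978).
[19] E. H. Lieb, Adv. Math. **11**, 267 (1973).
[20] A. Uhlmann, Commun. Math. Phys. **54**, 21 (1977).
[21] D. Aharonov, M. Ben-Or, R. Impagliazzo, and N. Nisan, arXiv:quant-ph/9611028.
[22] E. Størmer, J. Funct. Anal. **3**, 48 (1969); R. L. Hudson and G. R. Moody, Z. Wahrsch. verw. Geb. **33**, 343 (1976).

---

# Supplemental Material

## I. Steady states and the secular limit

Write $|G\rangle=|g\cdots g\rangle$, $|E\rangle=|e\cdots e\rangle$, $n_j=\sigma_+^{(j)}\sigma_-^{(j)}$, $\hat n=\sum_jn_j$ and $\mathcal D=\sum_j\mathcal D_j$. On each site, the adjoint dissipator acts as $\sigma_{x,y}\mapsto-\Gamma\sigma_{x,y}$ and $\sigma_z\mapsto-\gamma(1+\sigma_z)$. We use three standard facts.

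*Uniqueness* [16]. The support of a steady state is invariant under every $\sigma_-^{(j)}$, so it contains $|G\rangle$. If there were two steady states, the positive and negative parts of their difference would be stationary with orthogonal supports. The steady state is therefore unique.

*Purity balance* [8]. Multiplying the stationarity condition by $\rho$ and taking the trace gives

$$
\mathrm{Tr}(\rho\,\mathcal D\rho)=0.\tag{S1}
$$

*Secular limit.* Let $H_m=U_m(\Lambda_mB_m+C)U_m^\dagger$, with unitaries $U_m\to1$, numbers $\Lambda_m\to\infty$ and Hermitian $B_m\to B$. Every limit point $\rho$ of the steady states satisfies

$$
[B,\rho]=0,\qquad \langle i[C,O]+\mathcal D^\dagger O\rangle=0\tag{S2}
$$

for each $O$ that commutes with all $B_m$. The first relation follows on dividing the stationarity condition by $\Lambda_m$. The second is the limit of the stationarity condition for $\langle U_mOU_m^\dagger\rangle$, from which $\Lambda_m$ drops out.

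## II. Two spins: proof of Result 1

Denote the Pauli operators by $X_j,Y_j,Z_j$. Apply Eq. (S2) with $B_m=X_1$ and $C=\frac K2(X_1X_2+Y_1Y_2)$. Since $[X_1,\rho]=0$, all correlators containing $Y_1$ or $Z_1$ vanish.

The choices $O=X_1,X_2,X_1X_2$ give $\langle X_1\rangle=\langle X_2\rangle=\langle X_1X_2\rangle=0$. The choices $O=Y_2,X_1Z_2$ give

$$
K\langle X_1Z_2\rangle=-\Gamma\langle Y_2\rangle,\qquad K\langle Y_2\rangle=(\Gamma+\gamma)\langle X_1Z_2\rangle,
$$

so $\langle Y_2\rangle=0$ and $R_1=R_2=0$. Finally, $O=X_1Y_2,Z_2$ give

$$
K\langle Z_2\rangle=-2\Gamma\langle X_1Y_2\rangle,\qquad K\langle X_1Y_2\rangle=\gamma(1+\langle Z_2\rangle).
$$

Hence $\langle X_1Y_2\rangle=\gamma K/(K^2+2\gamma\Gamma)$. Since $\langle\sigma_-^{(1)}\sigma_+^{(2)}\rangle=\frac i4\langle X_1Y_2\rangle$, Eq. (8) follows.

For Eq. (9), split Eq. (S1) into three contributions. With populations $p$ and $s=p_{ge}+p_{eg}$, the diagonal elements contribute

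$$
\gamma\big[s(1-s)-p_{ge}^2-p_{eg}^2-2p_{ee}^2\big]\le\gamma\big(s-\tfrac32s^2\big)\le\gamma/6.
$$

The single-flip elements $a=\rho_{gg,eg}$ and $b=\rho_{ge,ee}$ contribute

$$
2\big[-\Gamma|a|^2+\gamma\,\mathrm{Re}(a^*b)-(\Gamma+\gamma)|b|^2\big]\le0,
$$

because $\Gamma\ge\gamma/2$. The same holds for flips of the second spin. The double-flip elements contribute $-4\Gamma(|\rho_{eg,ge}|^2+|\rho_{ee,gg}|^2)$. Therefore $|\rho_{eg,ge}|^2\le\gamma/(24\Gamma)$. ∎

## III. $N$-body locking: proof of Result 2

### A. The resonant steady state

Let $C=\lambda(|E\rangle\langle G|+|G\rangle\langle E|)$. Suppose that each $B_m$ is diagonal, with equal entries at $G$ and $E$, and that this is the only degeneracy of $B$. By Eq. (S2), $\rho$ is diagonal apart from $c=\langle E|\rho|G\rangle$ and its conjugate. Its phase distribution thus has the form (10), with $R^{(N)}=(\pi/4)^N|c|$.

Let $P_n$ be the probability of $n$ excitations. Taking $O$ to be $|G\rangle\langle E|$ and the spectral projectors of $\hat n$ gives

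$$
N\Gamma c=-i\lambda(P_0-P_N),\qquad n\gamma P_n=F\equiv2|\lambda c|\quad(1\le n\le N).\tag{S3}
$$

Normalization gives $P_0-P_N=1-\ell_NF/\gamma$. It follows that

$$
|c|=\frac{\gamma|\lambda|}{N\gamma\Gamma+2\ell_N\lambda^2},\qquad \max_\lambda|c|^2=\frac{\gamma}{8N\ell_N\Gamma}.\tag{S4}
$$

### B. Realization by exchange coupling

For $S\subseteq[N]=\{1,\dots,N\}$, write $d_S=\sum_{j\in S}d_j$. Choose real $d_j$ with $d_{[N]}=0$, such that $d_\emptyset=d_{[N]}$ is the only coincidence among the subset sums. These choices are dense in the hyperplane $d_{[N]}=0$. Consider

$$
h=\sum_j(d_j+\delta)n_j+t\sum_{i\ne j}K_{ij}\sigma_+^{(i)}\sigma_-^{(j)}+\eta\sum_je_j\sigma_x^{(j)},\tag{S5}
$$

which has the form (7) up to a constant.

For small $t,\eta,\delta$, the spectral projectors $\mathcal P_a$ that continue the unperturbed projectors $\mathcal P_a^0$ are analytic [17]. So is the real orthogonal matrix $U=\sum_a\mathcal P_a\mathcal P^0_a(\mathcal P^0_a\mathcal P_a\mathcal P^0_a)^{-1/2}$, where each inverse is taken on the range of $\mathcal P_a^0$. It gives

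$$
U^\dagger hU=B'+\beta\,(|E\rangle\langle G|+|G\rangle\langle E|),
$$

with $B'$ diagonal. At $\eta=0$ we have $B'_{GG}=0$ and $B'_{EE}=N\delta$. The implicit function theorem therefore provides an analytic $\delta(t,\eta)=O(\eta)$ for which $B'_{GG}=B'_{EE}$.

Suppose that $\beta\ne0$, with a fixed sign, along some sequence $t,\eta\to0^+$. Then $H=|\lambda/\beta|\,h$ meets the assumptions of Sec. III A, and part (a) follows. It remains to find such a sequence.

### C. The resonant amplitude does not vanish

Each power of $\eta$ changes $\hat n$ by at most one. The $n$-excitation part of $U|G\rangle$ is thus $\eta^n\psi_n+O(\eta^{n+1})$, and $\beta=\eta^N\beta_N(t)+O(\eta^{N+1})$.

Put $s_j=\sigma_+^{(j)}$, and let $h_0$ be $h$ at $\eta=\delta=0$. Collecting the leading order in each sector of $hU|G\rangle=B'_{GG}U|G\rangle+\beta U|E\rangle$ gives

$$
\Big(h_0+\sum_je_js_j\Big)\sum_n\psi_n=\beta_N|E\rangle,\qquad\psi_0=|G\rangle.
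$$

The $s_j$ commute and square to zero, so we may use the coupled-cluster form $\sum_n\psi_n=e^T|G\rangle$, with $T=\sum_{S\ne\emptyset}\tau_S\prod_{j\in S}s_j$. Let $T_j$ be the coefficient of $s_j$ in $T$. Then $\sigma_-^{(j)}e^T|G\rangle=e^T(T_j-s_jT_j^2)|G\rangle$, and multiplication by $e^{-T}$ yields

$$
\sum_js_j(d_jT_j+e_j)+t\sum_{i\ne j}K_{ij}s_i(T_j-s_jT_j^2)=\beta_N\,s_1\cdots s_N.\tag{S6}
$$

In each degree below $N$, the linear part of this equation is invertible at $t=0$. Induction on the degree gives $\tau_S=t^{|S|-1}a_S+O(t^{|S|})$ for every proper subset $S$. Here $a_j=-e_j/d_j$ for single sites, and $a_S=b_S/d_S$ for $|S|\ge2$, where

$$
b_S=\sum_{\substack{i,j\in S\\ i\ne j}}K_{ij}\sum_{A\sqcup A'=S\setminus\{i,j\}}a_{A\cup\{j\}}\,a_{A'\cup\{j\}}.\tag{S7}
$$

The inner sum runs over ordered pairs of possibly empty sets. In degree $N$, Eq. (S6) gives $\beta_N=-t^{N-1}b_{[N]}+O(t^N)$.

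Since the drives are free, we regard $a_1,\dots,a_N$ as independent variables. We claim that, for a connected graph, the rational function $b_{[N]}$ is not identically zero on $d_{[N]}=0$. For $N=2$ it equals $K_{12}(a_1^2+a_2^2)$.

For $N\ge3$, remove a leaf $v$ of a spanning tree, so that $S'=[N]\setminus\{v\}$ is connected. The only terms of $b_{[N]}$ with the denominator $d_{S'}$ have $i=v$ and either $A$ or $A'$ empty. They add up to

$$
2\Big(\sum_{j\in S'}K_{vj}a_j\Big)\frac{b_{S'}}{d_{S'}}.\tag{S8}
$$

Every other denominator is a $d_S$ with $2\le|S|<N$ and $S\ne S'$. None of these vanishes identically on $d_{[N]}=d_{S'}=0$. The numerator of Eq. (S8) does not vanish identically there either, by the induction hypothesis and because $v$ has a neighbor. Thus $b_{[N]}$ has a pole, which proves the claim.

We can therefore choose admissible $d_j$ and $e_j$ with $b_{[N]}\ne0$. Then $\beta$ is nonzero and of fixed sign for small $t>0$ and, given $t$, for sufficiently small $\eta>0$. This proves part (a).

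### D. Upper bound

Let $\rho=\sum_ap_a|a\rangle\langle a|$ be the steady state of any Hamiltonian, and let $c=\langle E|\rho|G\rangle$. Dephasing contributes at most $-4N\gamma_\phi|c|^2$ to Eq. (S1). Relaxation contributes $\gamma\mathcal Q$, where

$$
\mathcal Q=\sum_{a,b}\langle b|M_a|b\rangle\big(p_ap_b-\tfrac12p_b^2\big)-\tfrac12\mathrm{Tr}(\rho^2\hat n),\qquad M_a=\sum_j\sigma_+^{(j)}|a\rangle\langle a|\sigma_-^{(j)}.
$$

Here we used $\sum_aM_a=\hat n$. Let $m_{ab}=(p_ap_b-\frac12p_b^2)_+$, where the subscript denotes the positive part. These numbers satisfy $m_{ab}\le p_a^2/2$ and $m_{ab}+m_{ba}\le p_ap_b$, so $\sum_{a,b}m_{ab}\le\frac12$. From $0\le M_a\le1+(M_a-1)_+$ we obtain

$$
\mathcal Q\le\tfrac12+\tfrac12\sum_ap_a^2\big[\mathrm{Tr}(M_a-1)_+-\langle a|\hat n|a\rangle\big].\tag{S9}
$$

The nonzero eigenvalues of $M_a$ are those of the Gram matrix $\langle a|\sigma_-^{(i)}\sigma_+^{(j)}|a\rangle$. Let $v$ run over its orthonormal eigenvectors with eigenvalue above one, and put $A_v^\dagger=\sum_jv_j\sigma_+^{(j)}$. Then

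$$
\mathrm{Tr}(M_a-1)_+=\langle a|W|a\rangle,\qquad W=\sum_v(A_vA_v^\dagger-1).
$$

Since $[A_v,A_v^\dagger]=-\sum_j|v_j|^2\sigma_z^{(j)}\le1$, we have $W\le\sum_vA_v^\dagger A_v\le\hat n$. Moreover, $W$ commutes with $\hat n$ and $\langle E|W|E\rangle\le0$. Hence $W\le\hat n-N|E\rangle\langle E|$, and Eq. (S9) gives

$$
\mathcal Q\le\tfrac12-\tfrac N2\langle E|\rho^2|E\rangle\le\tfrac12-\tfrac N2|c|^2.
$$

Equation (S1) now implies $|c|^2\le\gamma/[N(\gamma+8\gamma_\phi)]\le\gamma/(2N\Gamma)$, which is the upper bound in Eq. (11).

### E. Lower bound

By Eq. (S4), it suffices to replace $\ell_N$ by a number below $8/3$. For $N\le5$, we already have $\ell_N<8/3$.

For $N\ge6$, we shorten the decay cascade. Let $\mathcal V$ be the span of the configurations with $3$ or $N-1$ excitations. Choose $B_m=B$ to be diagonal in a discrete Fourier basis of $\mathcal V$ and in the configuration basis outside $\mathcal V$, with $G,E$ as its only degenerate pair. Keep $C$ as before.

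Since $[B,\rho]=0$, all configurations in $\mathcal V$ are equally probable, so $P_{N-1}=NP_3/\binom N3$. The projectors onto $n\ne3,N-1$ excitations still commute with $B$. Equation (S2) then gives

$$
n\gamma P_n=F\quad(n=1,2,3,N),\qquad n\gamma P_n=\frac{2F}{N-2}\quad(4\le n\le N-1).
$$

The equation for $c$ is unchanged. Therefore Eq. (S4) holds with $\ell_N$ replaced by

$$
\frac{11}6+\frac2N+\frac2{N-2}\sum_{n=4}^{N-1}\frac1n<\frac{11}6+\frac13+\frac12=\frac83.
$$

This completes the proof of Result 2. ∎

## IV. Arbitrary networks: proof of Result 3

For $\rho>0$, the von Neumann entropy changes at the rate $\sum_j\mathcal S_j(\rho)$, where

$$
\mathcal S_j(\rho)=-\mathrm{Tr}[(\mathcal D_j\rho)\ln\rho].
$$

The convexity of this rate [18] and the monotonicity argument below [20] are standard, and site-by-site entropy accounting has been used to limit noisy computation [21]. We combine them with a phase measurement and a conditional rotation.

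### A. Reduction to one spin

Let $M$ be $\sigma_-^{(j)}$ or $\sigma_z^{(j)}$, and define $F_p(\rho)=\mathrm{Tr}(\rho^pM\rho^{1-p}M^\dagger)$ for $0<p<1$. Lieb's theorem [19] states that $F_p$ is concave on positive semidefinite matrices. For $\rho>0$,

$$
-\mathrm{Tr}[(\mathcal L[M]\rho)\ln\rho]=\lim_{p\to0^+}\frac{\mathrm{Tr}(M^\dagger M\rho)-F_p(\rho)}{p}.\tag{S10}
$$

In particular, $\mathcal S_j$ is convex.

The function $F_p$ is unchanged by isometries on the other spins and by appending an uncorrelated system. Averaging over the unitaries of a subsystem that excludes spin $j$ replaces that subsystem by a maximally mixed one. By concavity, discarding it cannot decrease $F_p$. By Stinespring's dilation, no channel acting on the other spins can decrease $F_p$.

Let $f$ be a function of the other phases that takes finitely many values. Apply three operations:

1. Measure the other spins with the operators $\Pi$, and keep only a classical record of $f$.
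2. Rotate spin $j$ by $e^{-if\sigma_z/2}$.
3. Discard the record.

The first and third operations cannot decrease $F_p$. The second leaves it unchanged, because the state is block diagonal in the record and each rotation only multiplies $M$ by a phase. None of the three changes $\langle M^\dagger M\rangle$. The result is a single-spin state $\tilde\rho>0$, and Eqs. (S10) and (2) give

$$
\mathcal S_j(\rho)\ge\mathcal S_j(\tilde\rho),\qquad \mathrm{Tr}(\tilde\rho\,\sigma_x)=\frac8\pi\langle\cos(\phi_j-f)\rangle.\tag{S11}
$$

### B. Entropy balance

For one spin with Bloch vector $(x,y,z)$,

$$
\mathcal S_j=\chi\big(\sqrt{x^2+y^2+z^2}\big)\big[\Gamma_j(x^2+y^2)+\gamma_jz(1+z)\big].
$$

Put $u_j=\sqrt{\gamma_j/(4\Gamma_j)}=8R_{*j}/\pi$. The point $(u_j,0,-\frac12)$ lies inside the Bloch ball, since $u_j^2\le\frac12$. There $\mathcal S_j$ vanishes and has the gradient $(\omega_j,0,0)$. A convex function lies above its tangent plane, so $\mathcal S_j\ge\omega_j(x-u_j)$.

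Finite-valued functions suffice for the supremum in Eq. (5). Equation (S11) therefore gives

$$
\mathcal S_j(\rho)\ge\frac8\pi\,\omega_j\big(\hat R_j-R_{*j}\big).\tag{S12}
$$

A positive definite state stays positive definite at finite times, because the no-jump propagator is invertible. Its entropy can increase by at most $N\ln2$. Summing Eq. (S12) and integrating over a time $\mathcal T$, for any $H(t)$, we find

$$
\frac1{\mathcal T}\int_0^{\mathcal T}\sum_j\omega_j\big(\hat R_j-R_{*j}\big)\,dt\le\frac{\pi N\ln2}{8\mathcal T}.\tag{S13}
$$

By Eq. (5), $\hat R_j$ is continuous in $\rho$, so Eq. (S13) extends to all initial states. Letting $\mathcal T\to\infty$ proves Eq. (15), its time-averaged version and the first two inequalities in Eq. (14).

An uncoupled spin driven on resonance has a transverse Bloch component of length $\gamma_j|\varepsilon_j|/(\varepsilon_j^2+\gamma_j\Gamma_j)$. This equals $u_j$ at $\varepsilon_j^2=\gamma_j\Gamma_j$, which proves the equality statement.

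### C. The order parameter

Let $\mathcal A=\sum_je^{i\phi_j}$, $a=\sqrt{2N}$ and $g(\mathcal A)=\mathcal A^*/\sqrt{|\mathcal A|^2+a^2}$. The function $g$ has modulus below one and Lipschitz constant $1/a$. It also satisfies $|\mathcal A|\le\mathcal A\,g(\mathcal A)+a/2$. Hence

$$
|\mathcal A|\le\sum_j\mathrm{Re}\big[e^{i\phi_j}g(\mathcal A-e^{i\phi_j})\big]+\frac Na+\frac a2.
$$

The factor $g(\mathcal A-e^{i\phi_j})$ depends only on the other phases. By Eq. (5), the mean of the $j$th term is at most $\hat R_j$. Thus

$$
r\le\frac1N\sum_j\hat R_j+\sqrt{\frac2N},\tag{S14}
$$

which completes the proof. ∎

## V. Saturation without entrainment: proof of Result 4

Let $X,Y,Z$ be the sums of the Pauli operators over all sites, so that Eq. (16) reads $H=-\frac{\Gamma}{2N}(XY+YX)$. Put $u=\sqrt{\gamma/(4\Gamma)}$. By uniqueness, the steady state is invariant under permutations and under conjugation by $\prod_j\sigma_z^{(j)}$. The second symmetry gives $R_j=0$.

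### A. Possible limits

Take any subsequence $N\to\infty$ along which all reduced states converge. The quantum de Finetti theorem [22] states that a consistent family of permutation-invariant $k$-spin states, given for all $k$, has the form $\int\varrho^{\otimes k}d\mu(\varrho)$. Here $\mu$ is a probability measure on the Bloch ball. Averages of polynomials in $(X,Y,Z)/N$ converge to the corresponding averages over $\mu$.

Up to $O(1/N)$ in norm, the adjoint generator acts on each such polynomial as the derivative along the flow

$$
\dot x=-\Gamma(1+2z)x,\qquad\dot y=-\Gamma(1-2z)y,\qquad\dot z=2\Gamma(x^2-y^2)-\gamma(1+z).\tag{S15}
$$

This flow maps the ball into itself. Stationarity implies that the derivative of every polynomial, and hence of every $C^1$ function, has zero mean under $\mu$. Thus $\mu$ is invariant under the flow.

For $x\neq0$, Eq. (S15) gives

$$
\frac{d}{dt}\Big[\frac{x^2+y^2+(z+\frac12)^2}{2}-u^2\ln|x|\Big]=-2\Gamma y^2-\gamma\big(z+\tfrac12\big)^2.
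$$

The bracket diverges as $x\to0$, so by LaSalle's principle these orbits converge to $(\pm u,0,-\frac12)$. On the invariant plane $x=0$,

$$
\frac d{dt}\,\frac{y^2+(1+z)^2}{2}=-3\Gamma y^2-\gamma(1+z)^2,
$$

so those orbits converge to $(0,0,-1)$. The invariant measure $\mu$ is therefore supported on these three points. Let $\mu_0$ be the weight of $(0,0,-1)$.

### B. The disordered point has zero weight

We use a logarithmic test function, as is customary for unstable points of classical stochastic processes. Let

$$
\xi=X/\sqrt N,\qquad f(\xi)=\tfrac12\ln(1+\xi^2),\qquad w(\xi)=\xi f'(\xi)=\frac{\xi^2}{1+\xi^2}.
$$

On functions of the $\sigma_x^{(j)}$, the adjoint dissipator flips each sign at the rate $\Gamma/2$. Therefore

$$
\mathcal D^\dagger f=\frac\Gamma4\sum_\pm(N\mp X)\Big[f\Big(\xi\pm\frac2{\sqrt N}\Big)-f(\xi)\Big]=\Gamma(f''-w)+O(N^{-1/2}).
$$

The error is bounded in norm, because $f'''$ is bounded and $\|X\|=N$.

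Both $H$ and $Z$ connect only adjacent eigenspaces of $X$, and $i[H,X]=-\frac\Gamma N(XZ+ZX)$. The block of $i[H,f]$ between adjacent eigenvalues $\xi$ and $\xi'$ thus equals the corresponding block of $-\Gamma Z/N$ multiplied by

$$
(\xi+\xi')\frac{f(\xi')-f(\xi)}{\xi'-\xi}=2w(\xi)+O(N^{-1/2}).
$$

This estimate is uniform by the mean value theorem, since $f'$ and $w'$ are bounded. There are only two block diagonals, so $i[H,f]=-2\Gamma wZ/N+O(N^{-1/2})$ in norm. Stationarity of $\langle f\rangle$ now gives

$$
\big\langle f''-w\,(1+2Z/N)\big\rangle\to0.\tag{S16}
$$

The polynomial $q(x)=(1-x^2/u^2)^2$ equals $-(1+2z)$ at all three fixed points. Hence $\langle[1+2Z/N+q(X/N)]^2\rangle\to0$. By the Cauchy–Schwarz inequality, Eq. (S16) becomes

$$
\big\langle f''(\xi)+w(\xi)\,q(X/N)\big\rangle\to0,\tag{S17}
$$

which involves only the classical variable $X$.

Where $|X/N|>u/2$, we have $f''=O(1/N)$ and $wq\ge0$. The complementary event has limiting probability $\mu_0$, and its contribution to $\langle|q-1|\rangle$ tends to zero. Finally,

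$$
f''+w=\frac{1+\xi^4}{(1+\xi^2)^2}\ge\frac12.
$$

The lower limit of the average in Eq. (S17) is thus at least $\mu_0/2$, so $\mu_0=0$.

### C. The synchronization measures

By symmetry, $\mu$ gives weight $\frac12$ to each of $(\pm u,0,-\frac12)$. This limit is the same for every convergent subsequence, so the full sequence converges.

In either component the phases are independent, with $\langle e^{i\phi_j}\rangle=\pm\pi u/8=\pm R_*$. Consequently $R_{ij}\to R_*^2$, $\langle|\mathcal A/N|^2\rangle\to R_*^2$ and $\langle|\mathcal A/N|^4\rangle\to R_*^4$. The variance of $|\mathcal A/N|^2$ therefore tends to zero, and $r\to R_*$.

Equation (S14), Result 3 and permutation symmetry then give $\hat R_j\to R_*$. Since $R_j=0$, we obtain $\Delta_R^{\rm net}\to-R_*$. Together with Eq. (14), this proves Eq. (17). ∎
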